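\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\mathcal H_t}
\newcommand{\gi}{\gamma_\infty}
\DeclareMathOperator{\tr}{tr}

\title[Variation for Ornstein--Uhlenbeck: a short proof]
{Variational inequalities\\ for the Ornstein--Uhlenbeck semigroup:\\
a short proof of the weak type $(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarino, Ciatti and Sj\"ogren proved that for $\varrho>2$ the $\varrho$-th order
variation of a general Ornstein--Uhlenbeck semigroup in $\R^n$ is of weak type
$(1,1)$ for the invariant measure. We give a short proof of their theorem.
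At the point $x$, the time axis is cut at a multiple of $(1+|x|)^{-2}$.
Above the cut, the variation is controlled by an energy estimate for
$1-\exp(-\Ht f)$ and the Gaussian Poincar\'e inequality, with no pointwise bounds
for the Mehler kernel. Below the cut, the semigroup is a localized heat semigroup,
up to an error whose total variation is bounded on $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the endpoint variational
inequality for a general Ornstein--Uhlenbeck semigroup in $\R^n$, $n\ge1$.

For $1\le\varrho<\infty$, the $\varrho$-th order variation of a function $\phi$ on an
interval $I\subset\R_+=(0,\infty)$ is
\[
\|\phi\|_{v(\varrho),I}
=\sup\Big(\sum_{i=1}^N|\phi(t_i)-\phi(t_{i-1})|^\varrho\Big)^{1/\varrho},
\]
the supremum running over all $N$ and all $t_0<\dots<t_N$ in $I$. We apply it to
$\phi(t)=\Ht f(x)$, where $(\Ht)_{t>0}$ is the semigroup with generator
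\[
\mathcal L=\frac12\tr\big(Q\nabla^2\big)+\langle Bx,\nabla\rangle .
\]
The real $n\times n$ matrices $Q$ and $B$ are subject only to the usual conditions:
$Q$ is symmetric and positive definite, and the spectrum of $B$ lies in the open left
half-plane. The semigroup has an invariant Gaussian probability measure $\gi$, but it
need not be symmetric on $L^2(\gi)$.

For $\varrho>2$ and $1<p<\infty$, the $L^p$ boundedness of the variation goes back to
Jones and Reinhold \cite{JR} for symmetric diffusion semigroups, and the work of
Le Merdy and Xu \cite{LX} covers every $(\Ht)_{t>0}$. The case $p=1$ was settled by
Casarino, Ciatti and Sj\"ogren, in \cite{CCS-one} for $n=1$ and in \cite{CCS-var} for
all $n$. Their result reads as follows.

\begin{theorem}\label{thm}
Let $\varrho>2$. There is a constant $C=C(n,Q,B,\varrho)$ such that
\begin{equation}\label{main}
\gi\big\{x\in\R^n:\ \|\Ht f(x)\|_{v(\varrho),\R_+}>\alpha\big\}
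\le\frac C\alpha\,\|f\|_{L^1(\gi)}
\end{equation}
for all $f\in L^1(\gi)$ and all $\alpha>0$.
\end{theorem}

The range of $\varrho$ cannot be enlarged, by a counterexample in \cite{CCS-var}.

The proof in \cite{CCS-var} has three parts. For $t\ge1$, it uses a geometric
level-set estimate in adapted polar coordinates, which originates in \cite{CCS-max}.
For $t\le1$ and away from the diagonal, it uses two results from \cite{CCS-mult}:
a uniform bound for the number of zeros of the time derivative of the Mehler kernel,
and the weak type of the operator defined by the supremum in $t$ of this kernel.
The remaining, local part is treated by vector-valued Calder\'on--Zygmund theory.
In their later work on jumps \cite{CCS-jump}, the same authors handle the local part
by comparison with the heat semigroup, and quote the first two parts from
\cite{CCS-var}. Oscillation inequalities are obtained along these lines in
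\cite{CCS-osc}.

We divide the time axis at the single point
\begin{equation}\label{tau}
\tau(x)=\delta\,(1+|x|)^{-2},
\end{equation}
where $\delta=\delta(n,Q,B)\in(0,1]$ will be chosen in Section~\ref{s:small}.

The new part of the proof concerns $t\ge\tau(x)$, a range in which one argument
replaces the polar coordinates, the counting of zeros and the maximal theorem.
Let $f\ge0$ and $G=1-\exp(-\Ht f)$. The mean of $G$ increases with $t$, at a rate which
dominates $\int|\nabla G|^2\,d\gi$, and it never exceeds $\|f\|_{L^1(\gi)}$.
This gives a space-time $L^2$ bound for $\nabla G$. On the other hand, positivity gives
a lower bound for $\partial_tG$ in terms of $G$ and $\nabla G$, and a one-sided bound for
the derivative is enough to estimate a variation. The coefficients in this lower bound
are controlled by the weight $(1+|x|)^2$ when $t\ge\tau(x)$, and this is precisely the weight
that the Gaussian Poincar\'e inequality can absorb.

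For $t\le\tau(x)$ we compare with the heat semigroup. This idea is taken from
\cite{CCS-jump}, where time is cut at the same scale, and the localization to rings is taken
from \cite{CCS-var}. Here the comparison needs only sharp cutoffs and one difference kernel.

The tools used for $t\ge\tau(x)$ have well-known antecedents. The Hessian bound in
Lemma~\ref{l:lower} is the semi-log-convexity exploited by Eldan and Lee \cite{EL} and
by Lehec \cite{Le}, and the resulting bound for the time derivative is in the spirit of
Li and Yau \cite{LY}. Obtaining gradient estimates from a nonlinear function of the
solution is a method of Stein \cite{St}. For $L^1$ data, truncations are used in this way
by Boccardo and Gallou\"et \cite{BG}; see also \cite{LLL} for a recent chain rule proof of
a weak type estimate for the Poisson $g$-function.

Besides the basic formulas for $\Ht$, we quote three classical facts: the Gaussian
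Poincar\'e inequality, the Calder\'on--Zygmund decomposition, and the $L^2$ variational
inequality for the Euclidean heat semigroup. No result from the papers of Casarino,
Ciatti and Sj\"ogren is used.

\subsection{Structure of the paper}
Section~\ref{s:mehler} recalls the Mehler kernel and contains the lower bound for the time
derivative and the weighted Poincar\'e inequality. In Section~\ref{s:var} we prove an
elementary estimate for the variation and make some reductions. The interval
$[\tau(x),\infty)$ is treated in Section~\ref{s:large}, and $(0,\tau(x)]$ in
Section~\ref{s:small}, where the proof of Theorem~\ref{thm} is completed.

\subsection{Notation}
The letters $c$ and $C$ stand for positive constants which may change from line to line
and depend only on $n$, $Q$, $B$ and, where it occurs, $\varrho$. We write $a\lesssim b$ for
$a\le Cb$, and $a_-=\max(-a,0)$. A dot denotes a derivative in $t$, and variations are
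always taken in $t$. Inequalities between symmetric matrices are meant in the sense of
quadratic forms.

\section{The Mehler kernel}\label{s:mehler}

For a symmetric, positive definite matrix $S$, let
\[
\psi_S(y)=(2\pi)^{-n/2}(\det S)^{-1/2}
\exp\Big(-\frac12\langle S^{-1}y,y\rangle\Big),
\]
and set $Q_t=\int_0^te^{sB}Qe^{sB^*}ds$ for $0<t\le\infty$. Then
$d\gi=\psi_{Q_\infty}\,dx$, and Kolmogorov's formula reads
\begin{equation}\label{kolm}
\Ht f(x)=\int p_t(x,u)f(u)\,du,\qquad p_t(x,u)=\psi_{Q_t}\big(u-e^{tB}x\big).
\end{equation}
Notice that our kernels are integrated against Lebesgue measure.

With $P=Q_\infty^{1/2}$, the substitution $x=Px'$ replaces $Q$, $B$ and $Q_t$ by
$P^{-1}QP^{-1}$, $P^{-1}BP$ and $P^{-1}Q_tP^{-1}$. We may and do therefore assume that
\[
Q_\infty=I,\qquad d\gi(x)=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx .
\]
The hypotheses on $Q$ and $B$ give
\begin{equation}\label{matrices}
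\|e^{tB}\|\lesssim e^{-ct},\qquad c\min(t,1)\,I\le Q_t<I,\qquad 0<t<\infty .
\end{equation}
Since $Q_t<I$, the function $u\mapsto p_t(x,u)e^{|u|^2/2}$ is bounded, locally uniformly
in $(t,x)$. Hence $f\mapsto\Ht f(x)$ is a bounded functional on $L^1(\gi)$, and
$\Ht f(x)$ is continuous in $(t,x)\in\R_+\times\R^n$.

We recall some standard facts; see for instance \cite{LMP}. If $f\in C_c^\infty(\R^n)$, then
$F(t,x)=\Ht f(x)$ is smooth, $F$, $\nabla F$ and $\nabla^2F$ are bounded, and
\begin{equation}\label{facts}
\dot F=\mathcal LF,\qquad
\lim_{t\to\infty}F(t,x)=\int F(s,\cdot)\,d\gi=\int f\,d\gi
\end{equation}
for all $x$ and all $s>0$. Further, $\int\mathcal L\phi\,d\gi=0$ whenever $\phi\in C^2(\R^n)$ is bounded together
with its derivatives of order at most two.

\subsection{Two inequalities}

\begin{lemma}\label{l:lower}
Let $0\le f\in C_c^\infty(\R^n)$ and $F(t,x)=\Ht f(x)$. Then
\[
\dot F\ge-C|x|\,|\nabla F|-\beta(t)F,\qquad\text{where}\quad\beta(t)=Ce^{-ct}/t .
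\]
\end{lemma}

\begin{proof}
By \eqref{kolm}, the Hessian of $x\mapsto\log p_t(x,u)$ is $-M_t$, where
$M_t=e^{tB^*}Q_t^{-1}e^{tB}$ does not depend on $u$. Thus
\[
\nabla_x^2\,p_t=p_t\,\big(\nabla_x\log p_t\otimes\nabla_x\log p_t-M_t\big)\ge-p_tM_t ,
\]
and integration against $f\ge0$ gives $\nabla^2F\ge-FM_t$. It follows that
\[
\dot F=\mathcal LF\ge-\frac12\tr(QM_t)\,F-\|B\|\,|x|\,|\nabla F| .
\]
Finally, $\|M_t\|\lesssim e^{-ct}/t$ by \eqref{matrices}.
\end{proof}

The second inequality is well known.

\begin{lemma}\label{l:poincare}
Let $\phi\in C^1(\R^n)$ be real-valued, with $\phi$ and $\nabla\phi$ bounded and
$\int\phi\,d\gi=0$. Then
\[
\int(1+|x|)^2\phi^2\,d\gi\lesssim\int|\nabla\phi|^2\,d\gi .
\]
\end{lemma}

\begin{proof}
An integration by parts shows that
\begin{align*}
\int|x|^2\phi^2\,d\gi&=\int\big(n\phi^2+2\phi\,\langle x,\nabla\phi\rangle\big)\,d\gi\\
&\le\int\Big(n\phi^2+\frac12|x|^2\phi^2+2|\nabla\phi|^2\Big)\,d\gi .
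\end{align*}
Move the middle term to the left, and apply the Gaussian Poincar\'e inequality
$\int\phi^2\,d\gi\le\int|\nabla\phi|^2\,d\gi$.
\end{proof}

\section{The variation seminorm}\label{s:var}

The seminorm $\|\phi\|_{v(\varrho),I}$ decreases as $\varrho$ increases, and for $\phi\in C^1(I)$
it is at most $\int_I|\dot\phi|\,dt$. Writing
$\phi(t)=\phi(\min(t,\tau))+\phi(\max(t,\tau))-\phi(\tau)$, we also see that
\begin{equation}\label{split}
\|\phi\|_{v(\varrho),\R_+}\le\|\phi\|_{v(\varrho),(0,\tau]}+\|\phi\|_{v(2),[\tau,\infty)},
\qquad\tau>0,\quad\varrho\ge2 .
\end{equation}

The next lemma is a one-sided form of the familiar bound
$\|\phi\|_{v(2)}^2\lesssim\|\phi\|_2\|\dot\phi\|_2$ used for short variations; cf.\ \cite{JSW}.

\begin{lemma}\label{l:var}
Let $m\ge0$, and let $\phi\in C^1[a,\infty)$ be real-valued, with $\phi(a)\ge-m$ and
$\limsup_{t\to\infty}\phi(t)\le m$. Then
\[
\|\phi\|_{v(2),[a,\infty)}^2\le4m^2+8\int_a^\infty|\phi|\,(\dot\phi)_-\,dt .
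\]
\end{lemma}

\begin{proof}
For real $r$ and $s$ one has $(r-s)^2\le2\,\big|\,r|r|-s|s|\,\big|$. So
$\|\phi\|_{v(2),[a,b]}^2$ is at most twice the total variation of $\phi|\phi|$ on $[a,b]$.
Since $|\dot\phi|=\dot\phi+2(\dot\phi)_-$, this gives
\[
\|\phi\|_{v(2),[a,b]}^2\le4\int_a^b|\phi|\,|\dot\phi|\,dt
=2\Big[\phi|\phi|\Big]_a^b+8\int_a^b|\phi|\,(\dot\phi)_-\,dt .
\]
Now let $b\to\infty$.
\end{proof}

\subsection{Simplifications}\label{ss:simpl}
Let $Vf(x)$ be a variation of $\Ht f(x)$ on one of the intervals $\R_+$, $(0,\tau(x)]$ and
$[\tau(x),\infty)$. Setting $t=s\,\tau(x)$, we see that $Vf$ is a supremum of continuous functions
of $x$, and hence measurable.

To prove that $V$ is of weak type $(1,1)$, it is enough to consider $0\le f\in C_c^\infty(\R^n)$.
Indeed, $V$ is sublinear, so we may assume $f\ge0$. Take $0\le f_k\in C_c^\infty(\R^n)$ converging
to $f$ in $L^1(\gi)$. Then $\Ht f_k(x)\to\Ht f(x)$ for every $t$ and $x$. Thus
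$Vf\le\liminf_kVf_k$, and Fatou's lemma gives
$\gi\{Vf>\alpha\}\le\liminf_k\gi\{Vf_k>\alpha\}$.

\section{The variation of $\Ht f(x)$ in $[\tau(x),\infty)$}\label{s:large}

In this section any fixed $\delta\in(0,1]$ is allowed in \eqref{tau}, and the constants may
depend on it.

\begin{theorem}\label{t:large}
For all $f\in L^1(\gi)$ and $\alpha>0$,
\[
\gi\big\{x:\ \|\Ht f(x)\|_{v(2),[\tau(x),\infty)}>\alpha\big\}
\lesssim\frac1\alpha\,\|f\|_{L^1(\gi)} .
\]
\end{theorem}

\begin{proof}
We may assume that $0\le f\in C_c^\infty(\R^n)$ and, by homogeneity, that $\alpha=1$. Let
$m=\int f\,d\gi$. Since $\gi$ is a probability measure, we may also assume that $m\le1/2$. Set
\[
F(t,x)=\Ht f(x),\quad G=1-e^{-F},\quad\mu(t)=\int G(t,x)\,d\gi(x),\quad U=G-\mu .
\]
Then $0\le G\le\min(1,F)$, so that $0\le\mu\le m$ and $|U|\le1$.

\smallskip
\textbf{Step 1: the energy estimate.}
By the chain rule,
\[
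\dot G=e^{-F}\mathcal LF=\mathcal LG+\frac12\,e^{-F}\langle Q\nabla F,\nabla F\rangle
\ge\mathcal LG+c\,|\nabla G|^2 ,
\]
because $\nabla G=e^{-F}\nabla F$ and $e^{-F}\ge e^{-2F}$. As $\dot G/(1+|x|)$ is bounded,
we can differentiate $\mu$ under the integral sign. The integral of $\mathcal LG$ vanishes, and we get
\[
\dot\mu(t)\ge c\int|\nabla G(t,x)|^2\,d\gi(x).
\]
In particular $\mu$ is nondecreasing, and $\int_0^\infty\dot\mu\,dt\le m$.
Lemma~\ref{l:poincare} applies to $U(t,\cdot)$, whose gradient is $\nabla G$. Hence
\begin{equation}\label{energy}
\int_0^\infty\!\!\int\Big(|\nabla G|^2+(1+|x|)^2U^2+\dot\mu\Big)\,d\gi\,dt\lesssim m .
\end{equation}

\smallskip
\textbf{Step 2: the variation of $G$.}
Multiply the inequality of Lemma~\ref{l:lower} by $e^{-F}$. Since
$Fe^{-F}\le G\le|U|+m$, the result is
\[
(\dot U)_-\le C|x|\,|\nabla G|+\beta(t)\,\big(|U|+m\big)+\dot\mu .
\]
For $t\ge\tau(x)$ we have $\beta(t)\lesssim(1+|x|)^2$. Using $|U|\le1$ and
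$2|x||U||\nabla G|\le|x|^2U^2+|\nabla G|^2$, we obtain for these $t$
\[
|U|\,(\dot U)_-\lesssim|\nabla G|^2+(1+|x|)^2U^2+\dot\mu+m\,\beta(t).
\]
The first three terms on the right are those in \eqref{energy}. For the last one,
$\int_{\tau(x)}^\infty\beta\,dt\lesssim1/\tau(x)\lesssim(1+|x|)^2$, which is integrable with respect
to $\gi$. Therefore
\[
\int\!\!\int_{\tau(x)}^\infty|U|\,(\dot U)_-\,dt\,d\gi(x)\lesssim m .
\]
For each $x$, the function $U(\cdot,x)$ satisfies the hypotheses of Lemma~\ref{l:var}, since
$-m\le U\le F$ and $F\to m$ as $t\to\infty$. Moreover, the variation of $\mu$ is at most $m$,
and $m^2\le m$. We conclude that
\begin{equation}\label{varG}
\int\|G(t,x)\|_{v(2),[\tau(x),\infty)}^2\,d\gi(x)\lesssim m .
\end{equation}

\smallskip
\textbf{Step 3: return to $F$.}
Let $x$ be such that $\|F(t,x)\|_{v(2),[\tau(x),\infty)}>1$. If $F(t,x)\le1$ for all
$t\ge\tau(x)$, then each increment of $G$ is in absolute value at least $e^{-1}$ times that of $F$.
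If not, $F(\cdot,x)$ takes a value larger than $1$ and then tends to $m\le1/2$, so $G$ has an
increment of size at least $e^{-1/2}-e^{-1}$. In both cases
\[
\|G(t,x)\|_{v(2),[\tau(x),\infty)}\ge\frac1{2e}.
\]
By \eqref{varG} and Chebyshev's inequality, the set of such $x$ has measure at most $Cm$.
\end{proof}

\section{The variation for small $t$}\label{s:small}

It remains to prove the following result.

\begin{theorem}\label{t:small}
Let $\varrho>2$. For a suitable $\delta=\delta(n,Q,B)\in(0,1]$ in \eqref{tau}, one has for all
$f\in L^1(\gi)$ and $\alpha>0$
\[
\gi\big\{x:\ \|\Ht f(x)\|_{v(\varrho),(0,\tau(x)]}>\alpha\big\}
\lesssim\frac1\alpha\,\|f\|_{L^1(\gi)} .
\]
\end{theorem}

\subsection{The heat semigroup}
Let $h_t=\psi_{tQ}$. After a linear change of variables, this is the standard heat kernel.
We write
\[
Wg(x)=\|h_t*g(x)\|_{v(\varrho),\R_+}.
\]
The theorem of Jones and Reinhold \cite{JR} (see also \cite[Corollary 4.5]{LX}) says that
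$\|Wg\|_{L^2(dx)}\lesssim\|g\|_{L^2(dx)}$ for $\varrho>2$. This is the only place where the condition
$\varrho>2$ is needed. The corresponding weak type estimate is known as well \cite{CMMTV};
we include the usual deduction.

\begin{lemma}\label{l:heat}
For $\varrho>2$, the operator $W$ is of weak type $(1,1)$ with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
Let $g=g_0+\sum_kb_k$ be the Calder\'on--Zygmund decomposition of $g\in L^1(dx)$ at level $\alpha$.
Thus $\|g_0\|_2^2\lesssim\alpha\|g\|_1$, each $b_k$ has integral zero and is supported in a cube $P_k$,
and $\sum_k(\alpha|P_k|+\|b_k\|_1)\lesssim\|g\|_1$. The $L^2$ bound takes care of $g_0$.
Let $u_k$ be the centre and $\ell_k$ the side of $P_k$, and let $P_k^*$ be the concentric cube of side
$2\sqrt n\,\ell_k$. Since $|\nabla\dot h_t(w)|\lesssim t^{-(n+3)/2}e^{-c|w|^2/t}$, we have for
$x\notin P_k^*$
\[
Wb_k(x)\le\int|b_k(u)|\int_0^\infty|\dot h_t(x-u)-\dot h_t(x-u_k)|\,dt\,du
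\lesssim\frac{\ell_k\,\|b_k\|_1}{|x-u_k|^{n+1}} .
\]
So the integral of $W(\sum_kb_k)\le\sum_kWb_k$ over the complement of $\bigcup_kP_k^*$ is at most
$C\|g\|_1$. As $|\bigcup_kP_k^*|\lesssim\|g\|_1/\alpha$, the lemma follows.
\end{proof}

\subsection{Rings and the difference kernel}
For $j=0,1,\dots$, let
\[
R_j=\{x:\ j\le|x|^2<j+1\},\qquad\widetilde R_j=\{u:\ j-1\le|u|^2<j+2\}.
\]
The $R_j$ form a partition of $\R^n$, and no point lies in more than three of the $\widetilde R_j$.
In $\widetilde R_j$, the density of $\gi$ is comparable to $e^{-j/2}$. Define
\[
\Delta_t(x,u)=p_t(x,u)-h_t(u-x)\,\chi_{\widetilde R_j}(u),\qquad x\in R_j .
\]
In this subsection we use the abbreviations
\[
y=\frac{u-x}{\sqrt t},\qquad\varepsilon=\sqrt t\,(1+|x|).
\]
Expanding $|x+\sqrt t\,y|^2$, we see that
\begin{equation}\label{squares}
\big||u|^2-|x|^2\big|\le2\varepsilon|y|+t|y|^2 .
\end{equation}

\begin{lemma}\label{l:diff}
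There is a constant $c_0=c_0(n,Q,B)>0$ such that for all $x,u\in\R^n$ and $0<t\le(1+|x|)^{-2}$
\[
|\dot\Delta_t(x,u)|\lesssim(1+|x|)\,t^{-(n+1)/2}\,e^{-c_0|y|^2}.
\]
\end{lemma}

\begin{proof}
Here $t\le\varepsilon\le1$, and the claimed bound equals $\varepsilon\,t^{-1-n/2}e^{-c_0|y|^2}$.
For $z=(a,S)$, with $a\in\R^n$ and $S$ positive definite, let $\Psi(y,z)=\psi_S(y-a)$. Then
\[
p_t(x,u)=t^{-n/2}\,\Psi(y,z_t),\qquad h_t(u-x)=t^{-n/2}\,\Psi(y,z_0),
\]
where
\[
z_t=\Big(\sqrt t\;\frac{e^{tB}-I}{t}\,x,\ \frac{Q_t}t\Big),\qquad z_0=(0,Q).
\]
The matrices $(e^{tB}-I)/t$ and $Q_t/t$ extend to smooth functions of $t\in[0,1]$, and the second one
equals $Q$ at $t=0$. Consequently,
\begin{equation}\label{zt}
|z_t-z_0|+t\,|\dot z_t|\lesssim\sqrt t\,|x|+t\le\varepsilon .
\end{equation}
Thus $z_t$ and $z_0$ lie in a fixed compact convex set $\{|a|\le C,\ cI\le S\le CI\}$. For $z$ in this
set, $\Psi$ and its derivatives in $(y,z)$ of order at most two are bounded by $Ce^{-c|y|^2}$.

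Let $\Lambda=-\frac12\big(n+\langle y,\nabla_y\rangle\big)$. Since $\dot y=-y/(2t)$,
\begin{align*}
t^{1+n/2}\,\dot p_t(x,u)&=\Lambda\Psi(y,z_t)+\big\langle t\dot z_t,\nabla_z\Psi(y,z_t)\big\rangle,\\
t^{1+n/2}\,\dot h_t(u-x)&=\Lambda\Psi(y,z_0).
\end{align*}
We subtract, and apply \eqref{zt} and the mean value theorem in $z$. This gives
\[
|\dot p_t(x,u)-\dot h_t(u-x)|\lesssim\varepsilon\,t^{-1-n/2}e^{-c|y|^2},
\]
which is the assertion when $x\in R_j$ and $u\in\widetilde R_j$.

If $x\in R_j$ and $u\notin\widetilde R_j$, we must also estimate $\dot h_t(u-x)$. In this case
\eqref{squares} implies $1\le\varepsilon\,(2|y|+|y|^2)$, and so
\[
|\dot h_t(u-x)|\lesssim t^{-1-n/2}e^{-c|y|^2}\lesssim\varepsilon\,t^{-1-n/2}e^{-c|y|^2/2}.\qedhere
\]
\end{proof}

We now fix $\delta=\min(1,c_0)$ in \eqref{tau}.

\begin{proposition}\label{p:error}
The operator
\[
Ef(x)=\int\!\!\int_0^{\tau(x)}|\dot\Delta_t(x,u)|\,dt\;|f(u)|\,du
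\]
is bounded on $L^1(\gi)$.
\end{proposition}

\begin{proof}
By Tonelli's theorem, it is enough to show that for each $u$
\[
J(u):=\iint_{0<t\le\tau(x)}|\dot\Delta_t(x,u)|\,e^{-|x|^2/2}\,dx\,dt\lesssim e^{-|u|^2/2}.
\]
In the domain of integration, $\varepsilon\le1$ and $t\le c_0$, so \eqref{squares} gives
\[
e^{-|x|^2/2}\le e^{-|u|^2/2}\,e^{|y|+c_0|y|^2/2}.
\]
Further, $|x-u|\le|y|$, so the quotient of $1+|x|$ and $1+|u|$, taken in either order, is at most $1+|y|$.
Hence
\[
1+|x|\le(1+|y|)(1+|u|)\qquad\text{and}\qquad\sqrt t\le\frac1{1+|x|}\le\frac{1+|y|}{1+|u|}=:s(y).
\]
We apply Lemma~\ref{l:diff} and, for fixed $t$, change the variable from $x$ to $y$. The result is
\begin{align*}
J(u)&\lesssim e^{-|u|^2/2}\int(1+|y|)(1+|u|)\,e^{|y|-c_0|y|^2/2}\int_0^{s(y)^2}\frac{dt}{\sqrt t}\;dy\\
&=2\,e^{-|u|^2/2}\int(1+|y|)^2\,e^{|y|-c_0|y|^2/2}\,dy\lesssim e^{-|u|^2/2}.\qedhere
\end{align*}
\end{proof}

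\subsection{End of the proof of Theorems \ref{t:small} and \ref{thm}}
Let $f_j=f\chi_{\widetilde R_j}$. For $x\in R_j$ we have
$\Ht f(x)=h_t*f_j(x)+\int\Delta_t(x,u)f(u)\,du$, and therefore
\[
\|\Ht f(x)\|_{v(\varrho),(0,\tau(x)]}\le Wf_j(x)+Ef(x).
\]
Proposition~\ref{p:error} and Chebyshev's inequality dispose of $Ef$. For the other term,
Lemma~\ref{l:heat} yields
\[
\sum_{j=0}^\infty\gi\big\{x\in R_j:\ Wf_j(x)>\alpha/2\big\}
\lesssim\sum_{j=0}^\infty\frac{e^{-j/2}}\alpha\int_{\widetilde R_j}|f|\,du
\lesssim\frac1\alpha\,\|f\|_{L^1(\gi)} .
\]
This proves Theorem~\ref{t:small}. Theorem~\ref{thm} follows from \eqref{split} and
Theorems~\ref{t:large} and~\ref{t:small}.\qed

\begin{remark}
The proof shows that for $x\in R_j$
\[
\Ht f(x)=h_{\min(t,\tau(x))}*f_j(x)+r_tf(x),\qquad t>0,
\]
where $f\mapsto\|r_tf\|_{v(2),\R_+}$ is of weak type $(1,1)$ for $\gi$. Jumps and oscillations of order
two are dominated by the second order variation. The weak type estimates for them in \cite{CCS-jump} and
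\cite{CCS-osc} are thus also reduced to their analogues for the heat semigroup.

For some parts of the semigroup, \cite{CCS-var} contains bounds that go beyond what
Theorem~\ref{thm} requires, namely estimates with $\varrho=1$ and a logarithmic gain for $t\ge1$.
These are not reproved here.
\end{remark}

\end{document}
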